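\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Rho invariants of torus bundles\\ and lattice points in a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Summary}

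Bohn found a closed formula for the $\U(1)$-Rho invariants of torus bundles over the circle with hyperbolic monodromy. His proof goes through adiabatic limits and the transformation law of a generalized Dedekind Eta function. We give a short topological proof of the full formula. In a suitable basis of the fiber, a cobordism with two handles reduces the problem to a lens space. The answer can then be read as a count of lattice points in a triangle, and this count does not depend on the basis. Carried out in the original basis, it is Bohn's formula.

\section*{Introduction}

\noindent\textbf{The Rho Invariant in Dimension Three.}
Let $Y$ be a closed, oriented Riemannian 3-manifold with a flat $\U(1)$-connection $A$. The odd signature operator acts on twisted $2p$-forms as $B_A^{\rm ev}=(-1)^p(*d_A-d_A*)$. Atiyah, Patodi and Singer \cite{APS2} showed that the difference of Eta invariants
\[
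\rho_A(Y):=\eta(B_A^{\rm ev})-\eta(B^{\rm ev})
\]
is independent of the metric. It changes sign with the orientation. Since it depends on $A$ only through the holonomy $\alpha:\pi_1(Y)\to\U(1)$, we also write $\rho_\alpha(Y)$.

\medskip
\noindent\textbf{Torus Bundles over the Circle.}
Let $T^2=\R^2/\Z^2$ and $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$. With the conventions of \cite{Bohn}, the mapping torus of $M$ is
\[
T^2_M:=(T^2\times\R)/\!\sim,\qquad (Mv,t)\sim(v,t+1),
\]
oriented by $dt\wedge dv_1\wedge dv_2$. On the fundamental group $\Z^2$ of the fiber, the holonomy of a flat $\U(1)$-connection $A$ has the form
\begin{equation}\label{Nu}
\alpha(v)=e^{2\pi i\langle\nu,v\rangle},\qquad\text{where }\nu\in\R^2\text{ and } m:=(\Id-M^t)\nu\in\Z^2.
\end{equation}
We then say that $A$ is \emph{of type $\nu$}. Its holonomy in the base direction is arbitrary. Put $P_1(x)=x-[x]-\frac12$ for $x\notin\Z$ and $P_1(x)=0$ for $x\in\Z$, and let $\delta$ be the characteristic function of $\R\setminus\Z$. The principal explicit result of Bohn's thesis is the following \cite[Thm.~4 and Sec.~4.4.3]{Bohn}.

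\begin{introthm}[Bohn]\label{Main}
Suppose that $|a+d|>2$, and that $A$ is of type $\nu\notin\Z^2$ with $0\le\nu_1<1$. Let $r\in\{0,\dots,|c|-1\}$ be the residue of $m_1$ modulo $c$. Then
\begin{equation}\label{BohnFormula}
\begin{split}
\rho_A(T^2_M)={}&\tfrac{2(a+d)-4}{c}(\nu_1^2-\nu_1)-4\sum_{k=1}^{|c|-r}P_1\big(\tfrac{dk}c\big)+\sgn\big(c(a+d)\big)\\
&-\sgn(c)\delta(\nu_1)\big(1-\delta(\tfrac{m_1}c)\big)-2P_1\big(\tfrac{dm_1}c\big)
-2\delta(\nu_1)\Big(P_1\big(\tfrac{m_1}c\big)-P_1\big(\tfrac{dm_1}c\big)\Big).
\end{split}
\end{equation}
\end{introthm}

The proof in \cite{Bohn} starts from a general formula for Rho invariants of fiber bundles, which is the difference of two instances of Dai's adiabatic limit theorem \cite{Dai}. The Bismut-Cheeger Eta form in that formula is evaluated by the method of the Kronecker limit formulas. The transformation laws of Dedekind and Dieter \cite{Die} turn the result into generalized Dedekind sums, and these are simplified by finite Fourier analysis.

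\medskip
\noindent\textbf{Concern of this Note.}
We prove Theorem \ref{Main} without the adiabatic limit formula, modular forms, or reciprocity laws for Dedekind sums. From index theory we need only two facts from the original article \cite{APS2}: the Rho invariant is a signature defect, and its value on a lens space is a cotangent sum.

The proof rests on a form of \eqref{BohnFormula} that does not refer to a basis. For a triangle $\Delta\subset\R^2$, let $N(\Delta)$ count the points of $\Z^2$ in $\Delta$, with weight $1$ in the interior, weight $\frac12$ on the open edges, and weight $0$ at the vertices.

\begin{introthm}\label{Triangle}
Suppose that $\tr M\neq2$, and that $A$ is of type $\nu\notin\Z^2$ with $\det(m,\nu)<0$. Let $\Delta$ be the triangle with vertices $0$, $m$ and $\nu$. Then
\[
\rho_A(T^2_M)=4\big(N(\Delta)-\area(\Delta)\big)+1+\sgn(\tr M-2).
\]
\end{introthm}

Both sides are invariant under a change of basis in $\SL_2(\Z)$. As $\nu$ is rational, we may therefore assume that $\nu_1=0$. The flat connection then extends over a solid torus bounded by the fiber, and this leads to a lens space.

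\medskip
\noindent\textbf{Relation to Earlier Work.}
Computing Rho invariants by a flat cobordism to lens spaces is a standard technique, see Hedden and Kirk \cite{HK}. Our cobordism is a non-separating analog of the cut-and-paste operation studied by Toffoli \cite{Tof}. The linking number that determines its signature is also known, see Funke and Millson \cite{FM}. Meyer and Sczech \cite{MS} studied equivariant signature defects of torus bundles by means of Hirzebruch's resolution of cusps. For the untwisted invariants we refer to Atiyah \cite{Ati} and to Kirby and Melvin \cite{KM}.

Casson and Gordon \cite{CG} expressed the invariants of lens spaces by lattice points in a triangle. In number theory, Hayes \cite{Hay} expressed a difference of partial zeta values at $s=0$ of a real quadratic field by a count of the same shape as in Theorem \ref{Triangle}. He used Shintani's method, and Espinoza \cite{Esp} gave another proof through Dedekind-Rademacher sums. The case $\nu_1=0$ of our Proposition \ref{Count} is essentially contained in their work. What we add is that a single such count, made for arbitrary $\nu_1$, reduces all of \eqref{BohnFormula} to one lens space.

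\medskip
\noindent\textbf{Outline of this Note.}
\begin{itemize}
\item Section \ref{SecAPS} states the two results of Atiyah, Patodi and Singer.
\item Section \ref{SecSpecial} constructs the cobordism and settles the case $\nu_1=0$.
\item Section \ref{SecGeneral} counts the lattice points and deduces Theorems \ref{Triangle} and \ref{Main}.
\end{itemize}

\numberwithin{equation}{section}

\section{The Signature Defect and Lens Spaces}\label{SecAPS}

Boundaries are oriented with the outward normal first. In particular, this orients $S^3$ as the boundary of the unit ball in $\C^2$. The following statements are \cite[Thm.~2.4 and Prop.~2.12]{APS2}.

\begin{theorem}[Atiyah-Patodi-Singer]\label{APS}\quad
\begin{enumerate}
\item Let $W$ be a compact, connected, oriented 4-manifold, and let $\alpha:\pi_1(W)\to\U(1)$ be a character. If $\Sign_\alpha$ denotes the signature with local coefficients, then
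\[
\rho_\alpha(\partial W)=\Sign(W)-\Sign_\alpha(W).
\]
\item Let $c\ge2$ and $d$ be coprime integers, $\zeta=e^{2\pi i/c}$, and $g(z_1,z_2)=(\zeta^dz_1,\zeta z_2)$. For every character $\alpha$ of the cyclic group $\langle g\rangle$,
\[
\rho_\alpha\big(S^3/\langle g\rangle\big)=\frac1c\sum_{k=1}^{c-1}\big(1-\alpha(g)^k\big)\cot\tfrac{\pi k}c\,\cot\tfrac{\pi dk}c .
\]
\end{enumerate}
\end{theorem}

We need (ii) in a form which goes back to Casson and Gordon \cite{CG}, see also \cite[Sec.~2.4]{Tof}.

\begin{lemma}\label{LensSum}
If $\alpha(g)=\zeta^{\pm ds}$ with an integer $s\ge1$, then
\[
\rho_\alpha\big(S^3/\langle g\rangle\big)=-4\sum_{k=1}^{s-1}P_1\big(\tfrac{dk}c\big)-2P_1\big(\tfrac{ds}c\big).
\]
\end{lemma}

\begin{proof}
We use the elementary identities
\[
(1-\zeta^k)\cot\tfrac{\pi k}c=-i(1+\zeta^k)\quad(c\nmid k),\qquad
\frac i{2c}\sum_{k=1}^{c-1}\zeta^{lk}\cot\tfrac{\pi k}c=P_1\big(\tfrac lc\big)\quad(l\in\Z).
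\]
The second is Eisenstein's formula. Both of its sides vanish for $l=0$, and by the first identity they have the same increments in $l$. Let $\lambda(j)$ be the sum in Theorem \ref{APS}~(ii) for $\alpha(g)=\zeta^{dj}$. Then $\lambda(0)=0$, $\lambda(-j)=\lambda(j)$, and
\[
\lambda(j+1)-\lambda(j)=-\frac ic\sum_{k=1}^{c-1}\big(\zeta^{djk}+\zeta^{d(j+1)k}\big)\cot\tfrac{\pi k}c
=-2P_1\big(\tfrac{dj}c\big)-2P_1\big(\tfrac{d(j+1)}c\big).
\]
Now sum over $j=0,\dots,s-1$.
\end{proof}

\section{Torus Bundles, a Special Case}\label{SecSpecial}

We first fix notation and then compute the Rho invariant for $\nu_1=0$. Write $\tau:=a+d-2$, and let $e_1,e_2$ be the standard basis of $\Z^2$. By \eqref{Nu},
\begin{equation}\label{m}
m_1=(1-a)\nu_1-c\nu_2,\qquad m_2=-b\nu_1+(1-d)\nu_2 .
\end{equation}
Using $ad-bc=1$, we obtain
\begin{equation}\label{Ident}
dm_1-cm_2=m_1+\tau\nu_1,\qquad
\det(m,\nu)=b\nu_1^2+(d-a)\nu_1\nu_2-c\nu_2^2 .
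\end{equation}
Call the pair $(M,\nu)$ \emph{normalized} if $m\in\Z^2$, $\nu\notin\Z^2$, $\tau\ne0$, $c>0$ and $0\le\nu_1<1$. For such a pair, let $s\in\{1,\dots,c\}$ be congruent to $m_1$ modulo $c$, and define
\begin{equation}\label{F}
F(M,\nu):=\frac{2\tau}c(\nu_1^2-\nu_1)+1-\frac{2s}c-4\sum_{k=1}^{s-1}P_1\big(\tfrac{dk}c\big).
\end{equation}

\begin{assumption}
In the rest of this section, $(M,\nu)$ is normalized, $\nu_1=0$, and $\alpha$ is the holonomy of a flat connection of type $\nu$ on $Y:=T^2_M$.
\end{assumption}

Since $\nu_2=-m_1/c\notin\Z$, it follows with \eqref{Ident} that
\begin{equation}\label{Special}
0<s<c,\qquad ds\equiv s \pmod c,\qquad \alpha(e_1)=1,\qquad \alpha(e_2)=\zeta^{-s}\neq1 .
\end{equation}

\noindent\textbf{The Cobordism.}
Let $V=D^2\times S^1$ be a solid torus with boundary $T^2$ and meridian $e_1$. For small $\varepsilon>0$, regard $T^2\times[-\varepsilon,\varepsilon]$ as a neighborhood of the fiber $t=0$ in $\{1\}\times Y$, and put
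\[
W:=\big([0,1]\times Y\big)\cup_{T^2\times[-\varepsilon,\varepsilon]}\big(V\times[-\varepsilon,\varepsilon]\big),
\]
with corners smoothed. Then $\partial W=L\sqcup -Y$, where $L$ is the part $T^2\times[\varepsilon,1-\varepsilon]$ of $Y$ with a solid torus attached at each end. The manifold $W$ is homotopy equivalent to $Y\cup_{T^2}V$. Hence $\pi_1(W)$ arises from $\pi_1(Y)$ by killing $e_1$, and $\alpha$ extends over $W$.

\begin{lemma}\label{Lens}
The manifold $L$ is a lens space, and $\rho_\alpha(L)=F(M,\nu)$.
\end{lemma}

\begin{proof}
The meridian at the lower end is $e_1$. As $(v,-\varepsilon)\sim(M^{-1}v,1-\varepsilon)$, the meridian at the upper end is $w:=-M^{-1}e_1=(-d,c)$. So $L$ is the quotient of $T^2\times[0,1]$ in which the circles of direction $e_1$ are collapsed at $t=0$, and those of direction $w$ at $t=1$. Consider the map
\[
\R^2\times[0,1]\to S^3,\qquad
(\theta_1e_1+\theta_2w,\,t)\mapsto\big(\sin\tfrac{\pi t}2\,e^{2\pi i\theta_1},\ \cos\tfrac{\pi t}2\,e^{2\pi i\theta_2}\big).
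\]
The group $\Z^2/\langle e_1,w\rangle$ is generated by $e_2=(de_1+w)/c$, and translation by $e_2$ corresponds to the map $g$ of Theorem \ref{APS}~(ii). This identifies $L$ with $S^3/\langle g\rangle$. The orientations agree, because $(\partial_t,\partial_{\theta_1},\partial_{\theta_2})$ is a positive frame on $S^3$ and $\det(e_1,w)=c>0$. By \eqref{Special} we have $\alpha(g)=\zeta^{-ds}$ and $-2P_1(ds/c)=1-2s/c$. The claim now follows from Lemma \ref{LensSum}.
\end{proof}

\begin{lemma}\label{Signatures}
We have $\Sign_\alpha(W)=0$ and $\Sign(W)=-\sgn(\tau)$.
\end{lemma}

\begin{proof}
Since $\alpha(e_2)\ne1$, the K\"unneth formula shows that the twisted homology of $T^2$ and of $V$ vanishes. The same then holds for $Y$ by the Wang sequence, and for $W$ by the Mayer-Vietoris sequence. Thus $\Sign_\alpha(W)=0$.

Cutting the factor $S^1$ of $V$ into two arcs splits $V\times[-\varepsilon,\varepsilon]$ into a 2-handle and a 3-handle. The 2-handle is attached along a circle $K$ of class $e_1$ in the fiber $t=0$. Its framing is given by the copy $K'$ of $K$ in the fiber $t=\varepsilon$. The 3-handle creates no second homology.

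The rational vector $u:=\tau^{-1}(1-d,c)$ satisfies $(M-\Id)u=e_1$. Let $\gamma$ be a rational 1-cycle of class $u$ in $T^2$. As $t$ runs from $0$ to $1$, it sweeps out a 2-chain in $Y$, which we orient with $\partial_t$ first. The boundary of this chain is $M\gamma-\gamma$, and this is homologous to $K$ within the fiber $t=0$. Adding a 2-chain in that fiber, we get a rational chain $C$ with $\partial C=K$, and
\[
\operatorname{lk}(K,K')=C\cdot K'=\det(u,e_1)=-c/\tau .
\]
Now $H_2(W;\Q)$ is spanned by the image of $H_2(Y;\Q)$ and by the class of $C$ capped off with the core of the 2-handle. The former lies in the radical of the intersection form. The self-intersection of the latter is the framing number $\operatorname{lk}(K,K')$. Since $c>0$, we conclude that $\Sign(W)=-\sgn(\tau)$.
\end{proof}

\begin{prop}\label{SpecialCase}
If $(M,\nu)$ is normalized, $\nu_1=0$, and $A$ is of type $\nu$, then
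\[
\rho_A(T^2_M)=F(M,\nu)+\sgn(\tau).
\]
\end{prop}

\begin{proof}
Theorem \ref{APS}~(i) and Lemma \ref{Signatures} give $\rho_\alpha(L)-\rho_\alpha(Y)=-\sgn(\tau)$. Now apply Lemma \ref{Lens}.
\end{proof}

\section{Torus Bundles, the General Case}\label{SecGeneral}

To remove the condition $\nu_1=0$, we express $F(M,\nu)$ in terms which are invariant under a change of basis.

\medskip
\noindent\textbf{Counting Lattice Points.}
As $P_1$ is odd and periodic, we have for all integers $l$ and $n\ge1$
\begin{equation}\label{FullSum}
\sum_{k \bmod n}P_1\big(\tfrac{lk}n\big)=0 .
\end{equation}
The function $G(x):=x-P_1(x)$ takes the value $j$ at an integer $j$, and the value $j+\frac12$ on $(j,j+1)$. Hence, for $x<y$, the difference $G(y)-G(x)$ counts the integers in $[x,y]$, with weight $\frac12$ at the endpoints.

\begin{prop}\label{Count}
Let $(M,\nu)$ be normalized, with $m_1\ge1$ and $\det(m,\nu)<0$. Then the triangle $\Delta$ with vertices $0$, $m$ and $\nu$ satisfies
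\[
4\big(N(\Delta)-\area(\Delta)\big)+1=F(M,\nu).
\]
\end{prop}

\begin{proof}
Write $x=\nu_1$ and $n=m_1$. The lattice symmetry $z\mapsto m-z$ lets us replace $\Delta$ by the triangle with vertices $0$, $m$ and $p:=m-\nu$. From \eqref{m} we find
\[
p=\Big(n-x,\ \frac{d(n-x)+x}c\Big).
\]
As $\det(m,p)=-\det(m,\nu)>0$, the vertex $p$ lies above the edge from $0$ to $m$. By \eqref{Ident},
\begin{equation}\label{Area}
\area(\Delta)=\tfrac12\det(m,p)=\frac{(n-x)(n+\tau x)+nx}{2c}.
\end{equation}

We count lattice points along the vertical lines with abscissa $k=1,\dots,n$. For $k<n$ we have $k<n-x$, so the line meets the triangle in the interval
\[
\Big[\frac{m_2k}n,\ \frac{dk}c+\epsilon_k\Big],\qquad\text{where}\quad \epsilon_k:=\frac{kx}{c(n-x)}\in\Big[0,\frac1c\Big).
\]
It therefore contributes $G(dk/c)-G(m_2k/n)$, plus an extra $\frac12$ if $x>0$ and $c\mid k$. There are $(n-s)/c$ multiples of $c$ among $1,\dots,n-1$.

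If $x>0$, the line $k=n$ meets the triangle only in the vertex $m$ and contributes nothing. If $x=0$, it contains the edge from $m$ to $p$, whose length $n/c$ is not an integer. The open edge then contains $(n-s)/c$ lattice points, each of weight $\frac12$. In both cases we obtain
\[
\begin{split}
N(\Delta)&=\sum_{k=1}^{n-1}\Big(G\big(\tfrac{dk}c\big)-G\big(\tfrac{m_2k}n\big)\Big)+\frac{n-s}{2c}\\
&=\frac{(n-1)(n+\tau x)+n-s}{2c}-\sum_{k=1}^{s-1}P_1\big(\tfrac{dk}c\big),
\end{split}
\]
where the second line uses \eqref{Ident} and \eqref{FullSum}. Subtracting \eqref{Area} leaves
\[
N(\Delta)-\area(\Delta)=\frac{\tau(x^2-x)-s}{2c}-\sum_{k=1}^{s-1}P_1\big(\tfrac{dk}c\big),
\]
and comparison with \eqref{F} finishes the proof.
\end{proof}

\noindent\textbf{Change of Basis.}
We now apply Proposition \ref{Count} twice, first in a basis adapted to $\nu$ and then in the given one.

\begin{proof}[Proof of Theorem \ref{Triangle}]
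Since $\det(\Id-M^t)=-\tau\ne0$, the non-zero vector $\nu$ is rational. It is thus a positive multiple of a primitive lattice vector, and there exists $S\in\SL_2(\Z)$ with
\[
\nu':=S^t\nu=(0,\nu_2'),\qquad \nu_2'<0 .
\]
Put $M':=S^{-1}MS$, and mark the associated quantities with a prime. The map $(v,t)\mapsto(Sv,t)$ is an orientation preserving diffeomorphism $T^2_{M'}\to T^2_M$, and it pulls $A$ back to a connection of type $\nu'$. Moreover $\tau'=\tau$ and $m'=S^tm$, so that $\Delta'=S^t\Delta$. By \eqref{Ident},
\[
-c'(\nu_2')^2=\det(m',\nu')=\det(m,\nu)<0 .
\]
Hence $c'>0$, and $m_1'=-c'\nu_2'$ is a positive integer. Propositions \ref{SpecialCase} and \ref{Count} therefore apply to $(M',\nu')$ and give
\[
\rho_A(T^2_M)=4\big(N(\Delta')-\area(\Delta')\big)+1+\sgn(\tau).
\]
As $S^t\in\SL_2(\Z)$, we have $N(\Delta')=N(\Delta)$ and $\area(\Delta')=\area(\Delta)$.
\end{proof}

\begin{theorem}\label{Closed}
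If $(M,\nu)$ is normalized and $A$ is of type $\nu$, then
\[
\rho_A(T^2_M)=\frac{2\tau}c(\nu_1^2-\nu_1)+1-\frac{2s}c-4\sum_{k=1}^{s-1}P_1\big(\tfrac{dk}c\big)+\sgn(\tau).
\]
\end{theorem}

\begin{proof}
Subtracting an integer from $\nu_2$ changes neither the character \eqref{Nu} nor $s$. By \eqref{m} and \eqref{Ident}, we have $m_1\ge1$ and $\det(m,\nu)<0$ once this integer is large. Now combine Theorem \ref{Triangle} with Proposition \ref{Count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $|a+d|>2$, we have $c\ne0$ and $\sgn(\tau)=\sgn(a+d)$. The reflection $v_2\mapsto-v_2$ reverses the orientation and replaces $b,c,\nu_2,m_2$ by their negatives, while it keeps $a,d,\nu_1,m_1$ and $r$. Both sides of \eqref{BohnFormula} then change sign. So we may assume that $c>0$, and it remains to compare \eqref{BohnFormula} with Theorem \ref{Closed}.

By \eqref{FullSum} and the substitution $k\mapsto c-k$,
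\[
\sum_{k=1}^{c-r}P_1\big(\tfrac{dk}c\big)=\sum_{k=1}^{s-1}P_1\big(\tfrac{dk}c\big),
\]
where both sums vanish if $r=0$. If $\nu_1\ne0$, the second line of \eqref{BohnFormula} is
\[
\delta\big(\tfrac sc\big)-1-2P_1\big(\tfrac sc\big)=1-\tfrac{2s}c .
\]
If $\nu_1=0$, it is $-2P_1(ds/c)$, which equals $1-2s/c$ by \eqref{Special}. Hence the two formulas agree.
\end{proof}

\begin{remark}
The following points may help in a comparison with \cite{Bohn}. None of them affects the statement of Theorem \ref{Main}.
\begin{enumerate}
\item The signature defect is displayed in \cite[(4)]{Bohn} with the sign opposite to Theorem \ref{APS}~(i). Our sign is the one that follows from the index formula \cite[(3)]{Bohn}, and the definition of $\rho_A$ is the same in both texts.
\item For $M=\left(\begin{smallmatrix}3&2\\4&3\end{smallmatrix}\right)$ and $\nu=(\frac12,-1)$ we have $m=(3,1)$, $\area(\Delta)=\frac74$ and $N(\Delta)=1$. So Theorem \ref{Triangle} gives $\rho_A=-1$, as does \eqref{BohnFormula}. The value $0$ listed for this connection in \cite[Sec.~4.4.3]{Bohn} is an arithmetic slip.
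\item Theorem \ref{Closed} also covers elliptic monodromy. For $M=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\nu=(\frac12,\frac12)$ it gives $-1$, whereas \cite[Sec.~4.4.1]{Bohn} has $+1$. The flat metric confirms the value $-1$. The non-zero Fourier modes along the fiber have symmetric spectrum, so $\eta(B^{\rm ev}_A)=0$. The forms $e^{2\pi i(j+1/4)t}(dv_1+i\,dv_2)$, $j\in\Z$, and their conjugates are eigenforms of $*d$ with eigenvalue $2\pi(j+\frac14)$, so $\eta(B^{\rm ev})=1$.
\end{enumerate}
\end{remark}

\end{document}
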